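\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf\Large A heat equation proof of the extinction theorem\\[4pt] for the K\"ahler-Ricci flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract} \ Song proved that a K\"ahler-Ricci flow with integral initial class shrinks to a point in finite time exactly when that class is a positive multiple of the first Chern class. We give a proof that needs no birational geometry. The base-point-free theorem is replaced by a Bochner formula on a circle bundle. The same formula leads to a short proof of Perelman's diameter estimate, which is the converse half of the theorem.

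\section{Introduction}

The first Chern class governs much of the behavior of the K\"ahler-Ricci flow. Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n\geq1$, and let $\omega(t)$ solve
\begin{equation}\label{flow}
\frac{\partial}{\partial t}\omega=-\Ric(\omega),\qquad \omega|_{t=0}=\omega_0
\end{equation}
on $[0,T)$, with associated Riemannian metrics $g(t)$. The flow becomes extinct at time $T$ if $\diam(X,g(t))\to0$ as $t\to T$.

Ilmanen and Knopf \cite{IK} showed that a nonzero class in $H^1(X,\mathbf R)$ prevents extinction. In the other direction, Perelman (see \cite{SeT}) showed that extinction occurs when $[\omega_0]$ is a positive multiple of $c_1(X)$. A second proof is due to Jian, Song and Tian \cite{JST}. Song \cite{S} obtained the converse for integral classes, and so settled the smooth case of a conjecture of Tian \cite{T}.

\begin{theorem}[Song]\label{main1}
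Suppose that $[\omega_0]\in H^2(X,\mathbf Z)$. Then finite time extinction occurs for (\ref{flow}) if and only if $X$ is Fano and $[\omega_0]$ is proportional to $c_1(X)$.
\end{theorem}

The proof in \cite{S} applies the rationality and base-point-free theorems to the limiting class, and then a Schwarz lemma to the resulting holomorphic map. The integrality assumption was removed by Tosatti and Y. Zhang \cite{TZ} for $n\leq3$ and by J. Zhang \cite{ZJ} in general. The general case also follows from the transcendental base-point-free theorem of Hacon and Xie \cite{HX}. All these proofs obtain a fibration from the minimal model program. They therefore rest on resolution of singularities and on the vanishing and non-vanishing theorems of that theory.

We construct no fibration and no holomorphic section. Theorem \ref{main1} will follow from two diameter estimates, originally due to Song and Perelman respectively, both of which we prove here.

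\begin{theorem}\label{main2}
Let $\omega(t)$ solve (\ref{flow}) on $[0,T)$ with $T<\infty$, and let $\alpha=[\omega_0]-2\pi Tc_1(X)$.
\begin{enumerate}
\item If $[\omega_0]\in H^2(X,\mathbf Z)$ and $\alpha\neq0$, then $\inf_{t<T}\diam(X,g(t))>0$.
\item If $\alpha=0$, then $\diam(X,g(t))\leq C\sqrt{T-t}$.
\end{enumerate}
\end{theorem}

The idea for the first part is to solve the heat equation on a circle bundle with curvature $\omega-(T-t)\Ric(\omega)\in\alpha$. The total space has dimension $2n+1$, and its heat kernel between times $s$ and $T$ reaches height $(T-s)^{-n-1/2}$. The heat kernel of $X$ is at most $C(T-s)^{-n}$. So the kernel upstairs is not constant on the fibers, and some nonzero Fourier mode survives until time $T$. If the diameter tends to zero, this mode eventually vanishes nowhere, which forces $\alpha=0$.

Besides linear parabolic theory and basic K\"ahler geometry, we use three standard estimates valid for every compact Ricci flow (Lemma \ref{standard}), and Cao's existence theorem \cite{Cao}. Kodaira vanishing and Riemann-Roch are used once, to show that $\alpha$ is rational. We do not treat irrational initial classes, or the infinite time estimates of \cite{S}.

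Several steps adapt known ideas. Lemma \ref{bochner} is a time-dependent version of the Bochner formula for Yang-Mills connections in Baudoin and Garofalo \cite{BG}. The entropy estimate in Proposition \ref{peak} follows Bamler's method for the Nash entropy of a Ricci flow \cite{B}; see also \cite{CK}. The polynomial argument in Lemma \ref{rational} is the elementary part of the proof of the rationality theorem \cite{KM}. Section 5 uses maximum principle quantities of Perelman \cite{SeT} and Z. Zhang \cite{ZZ}. It counts disjoint level sets as in \cite{JST}, but Chebyshev's inequality takes the place of reduced distance and Gaussian bounds. Jian and Song \cite{JS} also use the Hodge heat flow to study finite time singularities, with base point freeness as an input.

\section{Heat kernels on circle bundles}

From now on $T<\infty$ and $\tau=T-t$. The scalar curvature $R$, the Laplacian and all tensor norms are the Riemannian ones; in particular $|F|^2=\sum_{i,j}F_{ij}^2$ for a two-form. Since $\partial_tg=-\Ric$, the natural heat operator is $\Box=\partial_t-\frac12\Delta$. We have $\Box R=|\Ric|^2$, so we can fix $C_0\geq0$ with $R+C_0\geq1$ for all time. If $\Box u=0$, then
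$$\Box u^2=-|\nabla u|^2,\qquad \Box|\nabla u|^2=-|\nabla^2u|^2.$$
Thus $\max_X|\nabla u|$ is nonincreasing, and for $s\leq t$,
\begin{equation}\label{osc}
\osc u(t)\leq\max_X|\nabla u(s)|\cdot\diam(X,g(t)).
\end{equation}
Let $K(x,t;y,s)$ be the heat kernel of $\Box$. The probability measures $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_{g(s)}$ tend to $\delta_x$ as $s\to t$, and for every smooth function $f$ on space-time,
\begin{equation}\label{duhamel}
\frac{d}{ds}\int f\,d\nu_{x,t;s}=\int\Box f\,d\nu_{x,t;s}.
\end{equation}

We recall three consequences of Perelman's monotonicity formulas. None involves the complex structure.

\begin{lemma}\label{standard}
There are $C,\kappa>0$ such that the following hold for $0\leq s<t<T$.
\begin{enumerate}
\item[(a)] $\int R\,d\nu_{x,t;s}\leq 2n/(t-s)$.
\item[(b)] $K(x,t;y,s)\leq C(t-s)^{-n}$.
\item[(c)] If $r\leq\sqrt T$ and $|R(\cdot,t)|\leq r^{-2}$ on a $g(t)$-ball of radius $r$, then this ball has volume at least $\kappa r^{2n}$.
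\end{enumerate}
\end{lemma}

For (a), the functional $\mathcal F(s)=\int(R+|\nabla_y\log K|^2)\,d\nu_{x,t;s}$ satisfies $\mathcal F'\geq\mathcal F^2/2n$ by \cite[\S1]{P}. It is finite for $s<t$, so $\mathcal F(s)\leq2n/(t-s)$. Part (b) is \cite[(1.5)]{ZQ}. Part (c) is the no local collapsing theorem \cite[\S4]{P}, \cite[\S13]{KL}.

\medskip

Let $\pi:P\to X$ be a principal $\mathbf R/\ell\mathbf Z$-bundle, $\ell>0$, with generating vector field $\xi$. Let $\eta(t)$ be connection forms, with $\eta(\xi)=1$ and $d\eta=\pi^*F$, which solve the Yang-Mills flow
\begin{equation}\label{ym}
\partial_t\eta=-\tfrac12\pi^*d^*F,\qquad (d^*F)_j=-\nabla_iF_{ij}.
\end{equation}
Give $P$ the metrics $\pi^*g+\eta^2$. Write $D$ for the horizontal covariant derivative, so that $DU=dU-(\xi U)\eta$ for a function $U$. The heat operator of $P$ is
$$\Box=\partial_t-\tfrac12(D_iD_i+\xi^2).$$
It commutes with $\xi$, and agrees with the previous operator on functions pulled back from $X$. Hence its heat kernel $\tilde K(p,t;q,s)$ integrates over the fiber of $q$ to $K(\pi p,t;\pi q,s)$. The corresponding probability measures $\tilde\nu_{p,t;s}$ satisfy (\ref{duhamel}).

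The next formula will be applied with three different weights $B$.

\begin{lemma}\label{bochner}
If $U$ is a real solution of $\Box U=0$ on $P$, and $B(x,t)>0$ is a smooth function on $X$, then
$$\Box\frac{|DU|^2}{B}=-\frac1B\Big|DDU-\frac{dB\otimes DU}{B}\Big|^2-\frac{|D\xi U|^2}{B}+\frac{2F(D\xi U,DU)}{B}-\frac{|DU|^2}{B^2}\Box B.$$
\end{lemma}

\begin{proof}
The commutator $[D_i,D_j]$ is the usual curvature term of $g$ minus $F_{ij}\xi$. Commuting twice gives
$$D_jD_iD_iU=D_iD_iD_jU-\Ric_{jk}D_kU+2F_{ij}D_i\xi U+(\nabla_iF_{ij})\xi U.$$
By (\ref{ym}), $\partial_tD_jU=D_j\partial_tU-\frac12(\nabla_iF_{ij})\xi U$. The divergence terms cancel, leaving
$$\Box D_jU=-\tfrac12\Ric_{jk}D_kU+F_{ij}D_i\xi U.$$
In the evolution of the norm, the Ricci term cancels against $\partial_tg^{-1}$. So
$$\Box|DU|^2=-|DDU|^2-|D\xi U|^2+2F(D\xi U,DU).$$
Now substitute $f=|DU|^2$ in the quotient rule
$$\Box\frac fB=\frac{\Box f}{B}-\frac{f\,\Box B}{B^2}+\frac{\langle\nabla f,\nabla B\rangle}{B^2}-\frac{f|\nabla B|^2}{B^3}$$
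and complete the square.
\end{proof}

\begin{proposition}\label{peak}
Let $t_j\to T$ and $p_j\in P$. Put $e_j(r)=\int|F|^2d\nu_{\pi p_j,t_j;r}$, and suppose that $\int_0^{t_j}e_j(r)\,dr\leq E$ for all $j$. Then a subsequence of $\tilde K(p_j,t_j;\cdot,\cdot)$ converges smoothly on compact subsets of $P\times[0,T)$ to a function $k$, and
$$\limsup_{s\to T}\ (T-s)^{n+\frac12}\max_Pk(\cdot,s)>0.$$
\end{proposition}

\begin{proof}
For $s<r<t_j$, the function $\tilde K(p_j,t_j;\cdot,s)$ is an average of the functions $\tilde K(z,r;\cdot,s)$, $z\in P$. This bounds all derivatives on compact sets, and gives the convergent subsequence.

Fix $s$, and let $B\geq1$ solve $\Box B=|F|^2$ with $B(s)=1$. For a solution $U$ of the heat equation on $P\times[s,T)$, set
$$Q=\frac{|DU|^2}{B}+(\xi U)^2.$$
By Lemma \ref{bochner} and $\Box(\xi U)^2\leq-|D\xi U|^2$,
$$\Box Q\leq-\Big(|D\xi U|-\frac{|F||DU|}{B}\Big)^2\leq0.$$
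Also $\Box U^2=-|\nabla U|^2\leq-Q$. So $(t-s)Q+U^2$ is a subsolution, and (\ref{duhamel}) gives, at any $(p,t)$,
\begin{equation}\label{reverse}
|\nabla U|^2\leq BQ\leq\frac{B}{t-s}\int U^2\,d\tilde\nu_{p,t;s}.
\end{equation}
Given a unit vector $w$ at $(p,t)$, choose the initial value $U(q,s)=\partial_w\log\tilde K(p,t;q,s)$. Then $\partial_wU(p,t)$ and $\int U^2d\tilde\nu_{p,t;s}$ both equal $I_w=\int(\partial_w\tilde K)^2/\tilde K\,dV_s(q)$. So (\ref{reverse}) implies $I_w\leq B/(t-s)$.

Let $N=2n+1$, and consider the entropy
$$\mathcal N_s(p,t)=-\int_P\tilde K\log\tilde K\,dV_s(q)-\frac N2\log\big(2\pi e(t-s)\big).$$
It tends to $0$ uniformly in $p$ as $t\to s$, by the Gaussian short time asymptotics of the heat kernel of a smooth family of metrics \cite[Chapter 24]{CCG}. Summing over an orthonormal basis at $(p,t)$, we find
$$\Box\mathcal N_s=\frac12\sum_wI_w-\frac{N}{2(t-s)}\leq\frac N2\cdot\frac{B-1}{t-s}.$$
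By (\ref{duhamel}), $\int(B-1)\,d\tilde\nu_{p_j,t_j;r}=\int_s^re_j$. Applying (\ref{duhamel}) to $\mathcal N_s$ now gives
$$\mathcal N_s(p_j,t_j)\leq\frac N2\int_s^{t_j}\frac1{r-s}\Big(\int_s^re_j\Big)dr=\frac N2\int_s^{t_j}e_j(r)\log\frac{t_j-s}{r-s}\,dr.$$

Fix a small $\delta>0$, take $t_j>T-\delta$, and average over $s\in[T-2\delta,T-\delta]$. Since $\int_0^{2\delta}\log(2\delta/a)\,da=2\delta$, some $s$ in this interval has $\mathcal N_s(p_j,t_j)\leq NE$. As $-\int\tilde K\log\tilde K\geq-\log\max\tilde K$, for this $s$ we have
$$\max_P\tilde K(p_j,t_j;\cdot,s)\geq c\,\delta^{-N/2},$$
where $c>0$ depends only on $n$ and $E$. Let $j\to\infty$, and then $\delta\to0$.
\end{proof}

\section{The limiting class}

We have $[\omega(t)]=[\omega_0]-2\pi tc_1(X)$, so the form
$$\Theta=\omega-\tau\Ric(\omega)$$
represents $\alpha$ at every time. Its trace is $\tr_\omega\Theta=n-\frac12\tau R$.

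\begin{lemma}\label{theta}
The form $\Theta$ satisfies
$$\partial_t\Theta=\ddbar\tr_\omega\Theta=-\tfrac12dd^*\Theta,\qquad |\Theta|^2=\Box(\tau^2R-2n\tau).$$
\end{lemma}

\begin{proof}
From $\partial_t\Ric(\omega)=\frac12\ddbar R$ we get $\partial_t\Theta=-\frac\tau2\ddbar R$, which is the first equality. The second is the K\"ahler identity for a closed $(1,1)$-form. Finally,
$$|\Theta|^2=|g-\tau\Ric|^2=2n-2\tau R+\tau^2\Box R.\qedhere$$
\end{proof}

\begin{lemma}\label{rational}
Suppose that $[\omega_0]\in H^2(X,\mathbf Z)$ and $\diam(X,g(t_j))\to0$ for some $t_j\to T$. Then $\alpha$ is a rational class.
\end{lemma}

\begin{proof}
The polynomial $V(t)=[\omega(t)]^n$ is positive on $[0,T)$. We claim that $V(T)=0$. Suppose not. The solution $u=K(\cdot,\cdot;y,s)$ has initial mass $1$, and
$$\frac d{dt}\int u\,dV=-\frac12\int Ru\,dV\leq\frac{C_0}2\int u\,dV.$$
Since the volume is bounded below, $\min_Xu(t)\leq C$ with $C$ independent of $y,s,t$. By (\ref{osc}), $\limsup_j\max_xK(x,t_j;y,s)\leq C$. Apply Proposition \ref{peak} to $X\times\mathbf R/\mathbf Z$ with the product connection. Here $\tilde K$ is $K$ times the heat kernel of the circle, so $k\leq C(T-s)^{-1/2}$. This contradicts the proposition and proves the claim. In particular $V'/V\to-\infty$ as $t\to T$.

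Let $H$ be a holomorphic line bundle with $c_1(H)=[\omega_0]$, and suppose that $\theta=2\pi T$ is irrational. For an integer $a\geq1$, put $b=\lceil a\theta\rceil$. Then
$$(aH+bK_X)\cdot[\omega(t)]^{n-1}=aV(t)+\frac{b-2\pi at}{2\pi n}V'(t)<0$$
for $t$ close to $T$, so $aH+bK_X$ has no nonzero section. On the other hand $aH+(b-1)K_X$ is positive, since its class is $a[\omega(t)]$ at $t=(b-1)/(2\pi a)\in[0,T)$. By Kodaira vanishing, $aH+bK_X$ has no higher cohomology either. Thus $\chi(aH+bK_X)=0$.

By Riemann-Roch, $\chi(aH+bK_X)$ is a polynomial in $(a,b)\in\mathbf Z^2$, and it is nonzero because $H^n>0$. Write it as $\sum_{i\leq d}a^if_i(b-a\theta)$ with polynomials $f_i$ and $f_d\neq0$. Every $z\in(0,1)$ is a limit of $\lceil a\theta\rceil-a\theta$ along some sequence $a\to\infty$. Dividing by $a^d$ gives $f_d(z)=0$ for all such $z$, a contradiction. So $\theta$ is rational, and so is $\alpha=[\omega_0]-\theta c_1(X)$.
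\end{proof}

\section{The case when $\alpha\neq0$}

We prove the first part of Theorem \ref{main2} in contrapositive form. Assume in this section that $[\omega_0]\in H^2(X,\mathbf Z)$ and that $\diam(X,g(t_j))\to0$ for some $t_j\to T$.

By Lemma \ref{rational}, $m\alpha$ is integral for some integer $m\geq1$. So there is a principal $\mathbf R/m^{-1}\mathbf Z$-bundle $P$ with a connection $\eta(0)$ of curvature $\Theta(0)$. By Lemma \ref{theta}, the connections $\eta(t)=\eta(0)-\frac12\int_0^t\pi^*d^*\Theta$ have curvature $F=\Theta(t)$ and solve (\ref{ym}).

\begin{lemma}\label{mode}
Let $U$ be a complex solution of $\Box U=0$ on $P\times[s_0,T)$ with $\xi U=\sqrt{-1}\lambda U$, $\lambda\in\mathbf R$. Then $|U|^2$ is a function on $X$, and $\osc|U|^2(t_j)\to0$.
\end{lemma}

\begin{proof}
The circle acts on $U$ by constants of modulus one, so $|U|^2$ descends to $X$. Write $\hat R=R+C_0$. Then $\hat R\leq C_1(|\Ric|+1)$ for some $C_1$, and so $|\Ric|^2/\hat R\geq(|\Ric|-1)/C_1$. Take $B=e^{At}\hat R^{1/2}$. If $A$ is large and $4C_1|\lambda|\tau\leq1$, then
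$$\frac{\Box B}{B}\geq A+\frac{|\Ric|^2}{2\hat R}\geq2|\lambda|\big(\sqrt{2n}+\tau|\Ric|\big)\geq2|\lambda||F|.$$
Apply Lemma \ref{bochner} to the real and imaginary parts of $U$ and add. Since $|D\xi U|=|\lambda||DU|$, we get $\Box(|DU|^2/B)\leq0$ for $t$ near $T$. Hence $|DU|^2\leq C\hat R^{1/2}$. As $U$ is bounded,
$$\big|\Box|U|^2\big|=|DU|^2+\lambda^2|U|^2\leq C\hat R^{1/2}.$$
For $s\in[s_0,T)$, let $u_s$ solve the heat equation on $X$ with $u_s(s)=|U|^2(s)$. By (\ref{duhamel}), the Cauchy-Schwarz inequality and Lemma \ref{standard}(a),
$$\big||U|^2-u_s\big|(x,t)\leq C\int_s^t\Big(\frac{2n}{t-r}+C_0\Big)^{1/2}dr\leq C\sqrt{T-s},$$
with $C$ independent of $x,t,s$. By (\ref{osc}), $\osc u_s(t_j)\to0$. Therefore $\limsup_j\osc|U|^2(t_j)\leq2C\sqrt{T-s}$, and we let $s\to T$.
\end{proof}

\begin{proposition}\label{lower}
Under the assumptions of this section, $\alpha=0$.
\end{proposition}

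\begin{proof}
Letting $t\to T$ in Lemma \ref{standard}(a) shows that $\min_XR(s)\leq2n/(T-s)$. Choose $p_j\in P$ above a minimum point $x_j$ of $R(t_j)$. By Lemma \ref{theta} and (\ref{duhamel}),
$$\int_0^{t_j}\!\!\int|F|^2d\nu_{x_j,t_j;r}\,dr\leq(T-t_j)^2R(x_j,t_j)+T^2C_0+2nT\leq T^2C_0+4nT.$$
So Proposition \ref{peak} applies, and we pass to its subsequence. By Lemma \ref{standard}(b), the fiber integrals of $k(\cdot,s)$ are at most $C(T-s)^{-n}$. Comparing with the proposition, we find a time $s_0$ at which $k$ is not constant on the fibers.

Let $U_0$ be the complex conjugate of a nonzero Fourier component of $k(\cdot,s_0)$ of nonzero frequency. Then $\xi U_0=\sqrt{-1}\lambda U_0$ with $\lambda\neq0$. The solution of $\Box U=0$ with $U(s_0)=U_0$ satisfies the same relation, and
$$U(p_j,t_j)=\int_PU_0\,\tilde K(p_j,t_j;\cdot,s_0)\,dV_{s_0}\longrightarrow\int_PU_0\,k(\cdot,s_0)\,dV_{s_0}=\int_P|U_0|^2dV_{s_0}>0.$$
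By Lemma \ref{mode}, $U(\cdot,t_j)$ vanishes nowhere for large $j$. At such a time, the one-form $\lambda\eta-\operatorname{Im}(dU/U)$ is invariant under the circle and vanishes on $\xi$. It descends to a one-form on $X$ with differential $\lambda\Theta$. Hence $\alpha=0$.
\end{proof}

\section{The case when $\alpha=0$}

Now assume $\alpha=0$. Then $[\omega(t)]=(\tau/T)[\omega_0]$, so the volume of $g(t)$ is a constant multiple of $\tau^n$. Choose $v(0)$ with $\Theta(0)=\ddbar v(0)$, and define $v$ by $\partial_tv=\tr_\omega\Theta$. By Lemma \ref{theta}, $\Theta=\ddbar v$ for all $t$. It follows that
$$\Box v=0,\qquad|\Theta|\leq|\nabla^2v|,\qquad\partial_tv\leq a:=n+\tfrac12TC_0.$$
The function $\min_Xv(t)$ is nondecreasing and bounded. Subtract a constant from $v$ so that its limit at $T$ is $0$. Then $-a\tau\leq\min_Xv\leq0$, so $h=v+2a\tau$ satisfies
$$0<\min_Xh\leq2a\tau,\qquad\Box h=-2a.$$

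\begin{lemma}\label{gradient}
There is a constant $C$ such that $|\nabla v|^2\leq C\tau$ on $X\times[0,T)$.
\end{lemma}

\begin{proof}
Let $G=|\nabla v|^2/h$. Lemma \ref{bochner}, for the product connection with $U=v$ and $B=h$, gives
$$h\,\Box G=-\Big|\nabla^2v-\frac{dv\otimes dv}{h}\Big|^2+2aG.$$
Suppose that $G$ attains a positive maximum over $X\times[0,t']$ at a positive time. There $\nabla G=0$, so $\nabla^2v(w,w)=G/2$ for $w=\nabla v/|\nabla v|$. The $(w,w)$-component of the tensor above is then $-G/2$, and $0\leq-G^2/4+2aG$. Thus $G\leq\max\{8a,\max_XG(0)\}$ everywhere, that is, $|\nabla v|^2\leq Ch$.

It remains to bound $M(t)=\max_Xh(t)/(T-t)$. Fix $s$ and let $t=(s+T)/2$. Since $\max_X|\nabla v|$ is nonincreasing, $|\nabla v|^2\leq CM(s)(T-s)$ on $[s,t]$. By (\ref{duhamel}), for every $x$,
$$\int\big(v-v(x,t)\big)^2d\nu_{x,t;s}=\int_s^t\!\!\int|\nabla v|^2d\nu_{x,t;r}\,dr\leq CM(s)(T-s)^2=:\sigma^2.$$
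By Chebyshev's inequality, the set $E_x=\{y:|v(y,s)-v(x,t)|<2\sigma\}$ has $\nu_{x,t;s}$-measure at least $3/4$. By Lemma \ref{standard}(b), its $g(s)$-volume is at least $c(T-s)^n$, a fixed fraction of the total volume. So only a bounded number of these sets can be pairwise disjoint.

The sets $E_x$ and $E_{x'}$ are disjoint when $|v(x,t)-v(x',t)|\geq4\sigma$, and the range of $v(\cdot,t)$ is an interval. Hence $\osc v(t)\leq C\sigma$, and
$$M\Big(\frac{s+T}2\Big)\leq2a+C_2\sqrt{M(s)}$$
with $C_2$ independent of $s$. Choose $M_0\geq\max_{[0,T/2]}M$ with $2a+C_2\sqrt{M_0}\leq M_0$. By induction, $M\leq M_0$ on $[0,T)$.
\end{proof}

\begin{proposition}\label{upper}
If $\alpha=0$, then $|R|\leq C/\tau$ and $\diam(X,g(t))\leq C\sqrt\tau$.
\end{proposition}

\begin{proof}
Let $Z=\tau^2R-2n\tau+2|\nabla v|^2-A\tau$. By Lemma \ref{theta},
$$\Box Z=|\Theta|^2-2|\nabla^2v|^2+A\leq A-|\Theta|^2.$$
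If $Z$ attains its maximum over $X\times[0,t']$ at a positive time, then at that point $\tau R-2n\leq\sqrt{2n}\,|\Theta|\leq\sqrt{2nA}$. By Lemma \ref{gradient}, $Z\leq(\sqrt{2nA}+2C-A)\tau$ there. For large $A$ this is negative, and so is $Z(0)$. Hence $Z<0$ everywhere, and $-C_0\leq R\leq(A+2n)/\tau$.

By Lemma \ref{standard}(c), for a small fixed $c>0$ every ball of radius $r=c\sqrt\tau$ contains a fixed fraction of the total volume. Such balls are disjoint if their centers are spaced $2r$ apart along a minimizing geodesic. So every minimizing geodesic has length at most $C\sqrt\tau$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.} The diameter is positive and continuous on $[0,T)$, so its infimum can be zero only along a sequence $t_j\to T$. The first part therefore follows from Proposition \ref{lower}. The second is Proposition \ref{upper}. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{main1}.} If the flow becomes extinct at $T<\infty$, then $[\omega_0]=2\pi Tc_1(X)$ by the first part of Theorem \ref{main2}. In particular $X$ is Fano. Conversely, if $X$ is Fano and $[\omega_0]$ is proportional to $c_1(X)$, then $[\omega_0]=2\pi Tc_1(X)$ for some $T>0$. By \cite{Cao}, the normalized flow in the first Chern class exists for all time. After rescaling, this says that (\ref{flow}) has a solution on $[0,T)$. Its diameter tends to zero by the second part of Theorem \ref{main2}. \qed

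\end{document}
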